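# Approximating Minimum Star Partitions in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum star partition problem, posed by Avis and Toussaint in 1981, asks to cut a polygon $P$ into as few star-shaped pieces as possible. At STOC'24, Abrahamsen, Blikstad, Nusser and Zhang gave the first algorithm for simple polygons that allows the pieces to have corners anywhere. It performs $O(n^{105})$ arithmetic operations on a polygon with $n$ vertices, and its authors asked whether a simple algorithm can approximate the optimum within a constant factor. We give such an algorithm. It is deterministic, needs no general position assumption, and computes a $(10+\varepsilon)$-approximation in $O(\varepsilon^{-4}n\log^3 n)$ time. It also applies to polygons with $h$ holes, where the problem is NP-hard, and then returns at most $(1+\varepsilon)(10k+9h)$ pieces, where $k$ is the optimum. Our main tool strengthens a guard replacement argument that de Berg, Conradi, van der Hoog and Staals developed for the contiguous art gallery problem.

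## 1 Introduction

A simple polygon is *star-shaped* if one of its points sees all of it. A *star partition* of a polygon $P$ is a set of star-shaped simple polygons with disjoint interiors and union $P$. Avis and Toussaint [6] showed how to find one with at most $\lfloor n/3\rfloor$ pieces in a simple $n$-gon, and asked for one of minimum size. Keil [16] gave an $O(n^7\log n)$-time algorithm for the case where all corners of pieces must be vertices of $P$. This restriction can raise the optimum from $2$ to $\Theta(n)$ [2]. Liu and Ntafos [18] gave a $6$-approximation for simple rectilinear polygons. With holes, the problem is NP-hard [20]. If the pieces may overlap, we obtain the art gallery problem, which is $\exists\mathbb R$-complete even without holes [1].

Abrahamsen, Blikstad, Nusser and Zhang [2] solved the unrestricted problem for simple polygons using $O(n^{105})$ arithmetic operations. They expect their approach to remain impractical even after optimization. The first open problem in their paper asks for a simple and practical constant-factor approximation, like the one known for convex partitions [11]. Approximations have recently been found for partitions into small pieces [3] and into triangles [14]. For star partitions of general simple polygons, we know of no way to guarantee a constant factor other than solving the problem exactly.

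We give a $(10+\varepsilon)$-approximation that runs in $O(\varepsilon^{-4}n\log^3 n)$ time (Theorem 17). It repeats a two-variable linear program and a plane sweep inside a reweighting loop, and it ends with a vertical decomposition and some Voronoi diagrams. With $h$ holes and optimum $k$, it returns at most $(1+\varepsilon)(10k+9h)$ pieces in the same time. Our guarantees have two limits: the factor is larger than the factor $2$ known for convex partitions, and with holes it is constant only when $h=O(k)$. We have not implemented the algorithm.

## 2 Preliminaries

Let $P$ be a closed polygonal region with $n$ vertices and $h\ge 0$ holes. Its boundary $\partial P$ consists of $h+1$ disjoint simple closed curves, directed so that $P$ lies to their left. A point is *left of* an edge if it lies in the closed halfplane to the left of its supporting line. We discard vertices with angle exactly $\pi$ and allow all other degeneracies. We work on the real RAM, and $k$ denotes the minimum size of a star partition of $P$.

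A *center* of a simple polygon $Q$ is a point of $Q$ that sees all of $Q$. The first part of the following observation is classical [17]. The second holds because $Q$ contains the convex hull of $c$ and a small disk around $z$.

**Observation 1.** *A point is a center of $Q$ if and only if it is left of all edges of $Q$, directed counterclockwise. If $c$ is a center and $z$ is interior to $Q$, then $\overline{c\,z}\setminus\{c\}$ is interior to $Q$.*

We can thus recognize the case $k=1$ in linear time, and we assume from now on that $k\ge2$. Then $P$ has $r\ge1$ *reflex* vertices, whose interior angle exceeds $\pi$. The *wedge* $W(w)$ of a reflex vertex $w$ is the set of points left of both its edges. It is the reflection in $w$ of the convex cone spanned by these edges. Together with Observation 1, this gives the following.

**Observation 2.** *Let $w$ be reflex and $g\in W(w)\setminus\{w\}$. The segment from $w$ to $g$ starts into the interior of $P$ and splits the angle at $w$ into two angles of at most $\pi$. If $g$ is a center of a simple polygon $Q$ that coincides with $P$ near $w$, then the open segment is interior to $Q$.*

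A *run* $I$ is a sequence of consecutive reflex vertices on one boundary curve. Its first vertex $u$ and last vertex $v$ are its *ends*, and the others are *inner* vertices. Its *chain* $\gamma_I$ is the part of the curve from $u$ to $v$. A *gap* is the part of a curve between two consecutive reflex vertices, and $I$ *contains* the gaps that make up $\gamma_I$. *Cutting* such a gap splits $I$ into two runs.

The *visibility core* $K_I$ is the set of points left of all edges that meet $\gamma_I$. In particular, $K_I\subseteq W(w)$ for all $w\in I$. If $u\ne v$, the *height* $\eta(z)$ of a point $z$ is its signed distance from the line directed from $u$ to $v$, positive on the left.

## 3 Technical overview and contribution

We partition the reflex vertices into runs, and join the vertices of each run to one point of its visibility core. If the joining segments cross neither each other nor $\partial P$, we obtain a star partition with at most one piece per run.

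This resembles the contiguous art gallery problem, in which each guard is responsible for one boundary chain. However, the greedy algorithm for that problem does not carry over. Consider two groups of thin spikes, each aimed at its own distant point, such that the two bundles of sightlines cross. A constant number of contiguous guards suffices. In a partition, only one bundle can pass through the crossing, and every spike of the other group needs its own piece.

Our starting point is the key observation of de Berg, Conradi, van der Hoog and Staals [9]. If a guard sees its chain under an angle of at most $\pi$, then it can be replaced by a vertex of the visibility core or of the chain, found inside the region that the guard spans with the chain. De Berg, Conradi, van der Hoog and Rotenberg [8] refined this to canonical replacements for each pair of vertices, called good dominators. Our *apex* of a run is a variant of these. Both papers use the replacement to compare guarded chains. We use it to compare regions: the region spanned by the apex is contained in the region spanned by *every* guard that sees the run under an angle less than $\pi$ (Section 4).

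It follows that the only choice left is where to cut the boundary. Whenever the regions of two runs overlap, one of the two runs must be cut. This is a hitting set problem in which each set is a union of at most two intervals of gaps. We show that it has a solution of size at most $5k+4h-4$, and that its solutions yield star partitions (Section 5).

The linear programming relaxation of such a problem can be rounded with a loss of a factor $2$, as in Alon's work on piercing $d$-intervals [5]. We never write down this program. Instead, we use the reweighting method of Clarkson [12] and Brönnimann and Goodrich [10], organized in rounds as by Agarwal and Pan [4], with a growing threshold as by Fleischer [13]. One plane sweep finds many violated constraints at once (Section 6). Since the regions shrink whenever runs are cut, a logarithmic number of sweeps completes a round (Section 7).

## 4 Structuring fans

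**Definition 3.** Let $I$ be a run with ends $u\neq v$, and let $g$ be a point. The pair $(g,I)$ is a *fan* if it meets the following conditions:

- (I) $g\in K_I$,
- (II) $\gamma_I$ lies in a closed halfplane that has $g$ on its boundary, and
- (III) $g$ does not lie on $\gamma_I$, unless $g$ is a vertex of $I$.

The *region* $F(g,I)$ is the union of the segments $\overline{g\,p}$ for $p\in\gamma_I$. The *body* is $B(g,I)=F(g,I)\setminus(\gamma_I\cup\{g\})$. The *legs* are the open segments from $g$ to the vertices of $I\setminus\{g\}$, and those to $u$ and $v$ are *outer* legs.

The fan is *straight* if $g$ lies in the relative interior of $\overline{u\,v}$. It is *good* if its body avoids $\partial P$. Two fans *conflict* if the body of one meets the region of the other.

The rest of $\partial P$ may pass through a fan that is not good. Two fans that do not conflict may still share their point $g$, and this freedom is needed for degenerate inputs.

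### 4.1 The shape of a fan.

**Lemma 4.** *Let $(g,I)$ be a fan with ends $u$ and $v$.*

*(a) Either $\eta(g)>0$ and $\gamma_I$ lies in the convex cone at $g$ spanned by $u$ and $v$, or $g\in\overline{u\,v}$ and $\eta\le0$ on $\gamma_I$.*

*(b) If $g$ is not an inner vertex of $I$, then $F(g,I)$ is a simple polygon with center $g$, bounded by $\gamma_I$ and the closures of the outer legs. Otherwise it is the union of two such polygons that share only $g$. In both cases the legs are pairwise disjoint, and the body is the union of the legs and the interior of $F(g,I)$.*

*(c) If $I'$ is a proper subrun of $I$ with at least two vertices, then $(g,I')$ is a fan that is not straight. Moreover, $F(g,I')\subseteq F(g,I)$ and $B(g,I')\subseteq B(g,I)$.*

*Proof.* For $p\in\gamma_I\setminus\{g\}$, let $\varphi(p)\in[0,\pi]$ be the direction from $g$ to $p$, measured counterclockwise in the halfplane of (II). By (I), $\varphi$ does not decrease along any edge. If the chain passes through $g$, then $g$ is reflex by (III), and $\varphi$ jumps forward by the exterior angle at $g$. So $\varphi$ is nondecreasing along the chain.

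Let $w\in I\setminus\{g\}$. The points with direction $\varphi(w)$ form a subchain on a ray from $g$. This subchain is $w$ itself or an edge incident to $w$. Since $g\in W(w)$, such an edge leads from $w$ away from $g$. Consequently, the leg to $w$ avoids $\gamma_I$, the vertices of $I\setminus\{g\}$ have distinct directions, and $0<\varphi(w)<\pi$ if $w$ is an inner vertex.

For (a), suppose first that $g\notin\{u,v\}$. All directions lie between $\varphi(u)$ and $\varphi(v)$. The first alternative holds if $\varphi(v)-\varphi(u)<\pi$, and the second holds otherwise. If $g=u$, then all directions are at most $\varphi(v)$, so $\eta\le0$ on the chain. The case $g=v$ is symmetric.

For (b), the triangles spanned by $g$ and the edges of the chain have disjoint interiors and appear in order around $g$. The legs avoid the chain and each other. This yields the simple polygon if $g$ is not an inner vertex. Otherwise we apply the same argument to the parts of the chain before and after $g$, whose ranges of directions are disjoint. The legs to inner vertices are interior to $F(g,I)$ by Observation 2, which gives the description of the body.

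For (c), conditions (I)–(III) pass to subruns. One end of $I'$ is an inner vertex of $I$, so it equals $g$ or has a direction in $(0,\pi)$. Hence $(g,I')$ is not straight. The regions are nested by definition, and the bodies are nested by (b). ∎

**Observation 5.** *Two good fans $(g,I)$ and $(g,J)$ with the same point $g$ and disjoint runs do not conflict.*

*Proof.* Suppose that $z\in B(g,I)\cap F(g,J)$. Then $z\ne g$ and $z\notin\partial P$. Follow the ray from $g$ through $z$ beyond $z$, and let $p$ be the first point of $\partial P$ that it meets. Since $z$ lies on a segment from $g$ to $\gamma_I$, we have $p\in F(g,I)$. As the fan is good, $p\in\gamma_I$. The same argument gives $p\in\gamma_J$, but the two chains are disjoint. ∎

### 4.2 Replacing a fan by the smallest one.

**Definition 6.** Let $I$ be a run with ends $u\ne v$. If $K_I$ meets $\overline{u\,v}$, the *apex* $c_I$ is the point of $K_I\cap\overline{u\,v}$ closest to $u$. Otherwise, $c_I$ is a point of minimum height in $K_I\cap\{\eta\ge0\}$, chosen by any fixed rule. If this set is empty, the apex is undefined.

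We will use the following fact twice.

$(*)$ *If $\gamma_I$ lies on the line through $u$ and $v$, then $K_I$ misses this line.*

Indeed, $\gamma_I$ is then a single edge, and $W(u)$ and $W(v)$ meet its supporting line in disjoint rays.

**Proposition 7.** *If $(g,I)$ is a fan with ends $u$ and $v$, then $c_I$ is defined and lies in the possibly degenerate triangle $T$ with corners $u$, $g$ and $v$.*

*Proof.* By Lemma 4(a), $g\in K_I\cap\{\eta\ge0\}$. So $c=c_I$ is defined and $\eta(c)\le\eta(g)$. If $K_I$ meets $\overline{u\,v}$, we are done. Otherwise $\eta(g)>0$, and $\gamma_I$ lies in the cone $C_g$ at $g$ spanned by $u$ and $v$. Since $T=C_g\cap\{\eta\ge0\}$, it suffices to show that $c\in C_g$.

Suppose not. Then $C_g$, and hence $\gamma_I$, lies in an open halfplane with $c$ on its boundary. Since $c\in K_I$, the direction from $c$ turns monotonically along the chain. So $\gamma_I$ also lies in the cone $C_c$ at $c$ spanned by $u$ and $v$. If $\eta(c)=0$, this cone is a ray on the line through $u$ and $v$, which contradicts $(*)$. Thus $\eta(c)>0$.

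By symmetry, we may assume that the line through $g$ and $u$ strictly separates $c$ from $v$. Let $x$ be the point where it crosses $\overline{c\,v}$. Then $0<\eta(x)<\eta(c)\le\eta(g)$, so $x$ lies in the relative interior of both $\overline{g\,u}$ and $\overline{c\,v}$. Therefore
$$g-x=-\mu_1(u-x)\quad\text{and}\quad c-x=-\mu_2(v-x)\qquad\text{for some }\mu_1,\mu_2>0.$$
Let $p\in\gamma_I$. As $p\in C_g\cap C_c$, it lies on the same closed side of line $gu$ as $v$, and on the same closed side of line $cv$ as $u$. So $p-x=\alpha(u-x)+\beta(v-x)$ with $\alpha,\beta\ge0$, and
$$(p-x)+\frac{\alpha}{\mu_1}(g-x)+\frac{\beta}{\mu_2}(c-x)=0.$$
Hence $x$ is a convex combination of $p$, $g$ and $c$. Each halfplane defining $K_I$ contains $g$, $c$ and some point $p\in\gamma_I$, so it contains $x$. Thus $x\in K_I$ and $0<\eta(x)<\eta(c)$, which contradicts the choice of $c$. ∎

**Lemma 8.** *If $(g,I)$ is a fan that is not straight, then $(c_I,I)$ is a fan with $F(c_I,I)\subseteq F(g,I)$ and $B(c_I,I)\subseteq B(g,I)$.*

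*Proof.* Write $c=c_I$. By Proposition 7, $c\in T$. By Lemma 4(a), either $g\in\{u,v\}$, or $\eta(g)>0$ and $\gamma_I$ lies in the cone $C_g$ at $g$ spanned by $u$ and $v$.

If $g$ is an inner vertex of $I$, then both its edges lie in $C_g$. So $W(g)$ lies in the opposite cone and meets $T$ only in $g$. Then $c=g$, and there is nothing to prove.

We may thus assume that $c\ne g$ and that $Q=F(g,I)$ is a simple polygon. The point $c$ is left of the edges of the chain because $c\in K_I$. It is left of the other edges of $Q$ because $c\in T$. By Observation 1, $c$ is a center of $Q$, and so $F(c,I)\subseteq Q$. Condition (I) holds for $c$ by definition.

For (II), we show that no point of $\gamma_I$ is higher than $c$. If $g\in\{u,v\}$, this is Lemma 4(a). Otherwise, such a point would lie in $T$ but outside the triangle $ucv$. The triangles $cgu$ and $cgv$ lie in $Q$, since $c$ is a center. So every point of $T$ outside the triangle $ucv$ is interior to $Q$, lies on an outer leg of $(g,I)$, or equals $g$. None of these points lies on $\gamma_I$.

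For (III), suppose that $c$ lies on $\gamma_I$ and is not a vertex of $I$. If $g\in\{u,v\}$, then $c$ lies on the outer leg of $(g,I)$, which avoids $\gamma_I$. So $\eta(g)>0$, and $g$ is strictly higher than $c$. The interior angle of $Q$ at $c$ is at most $\pi$, and its cone contains all of $Q$, including $g$. Neither side of this cone points upward, so the cone must be the halfplane $\{\eta\ge\eta(c)\}$. Then all of $\gamma_I$ has height $\eta(c)$. So $\gamma_I$ and $c$ lie on the line through $u$ and $v$, which contradicts $(*)$.

Finally, $g$ either lies on $\gamma_I$ or is higher than every point of $F(c,I)$. In both cases $g\notin B(c,I)$, and hence $B(c,I)\subseteq B(g,I)$. ∎

From now on, each run is represented by the fan at its apex.

**Definition 9.** If $(c_I,I)$ is a fan, we write $F_I$ and $B_I$ for its region and body, and we call $I$ *good* if this fan is good. A run $I=\{w\}$ is always *good*, with $c_I=w$, $F_I=\{w\}$ and $B_I=\emptyset$. No other run is good. Two runs *conflict* if the body of one meets the region of the other. An *obstruction* is a run that is not good, or a pair of disjoint runs that conflict.

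A run with one vertex conflicts with no good run, since good bodies avoid $\partial P$.

**Corollary 10.** *Let $(g,I)$ be a good fan and let $I'$ be a subrun of $I$, where $I'\neq I$ if the fan is straight. Then $I'$ is good, $F_{I'}\subseteq F(g,I)$ and $B_{I'}\subseteq B(g,I)$. Moreover, two disjoint subruns of $I$ do not conflict.*

*Proof.* Runs with one vertex are immediate. For the others, the first claim follows from Lemmas 4(c) and 8. For the second, let $I'$ and $I''$ be disjoint subruns. The good fans $(g,I')$ and $(g,I'')$ do not conflict by Observation 5. By Lemma 8, the regions and bodies of $I'$ and $I''$ are contained in theirs. ∎

## 5 Discretization of star partitions

We now show that, up to a constant factor and a term $O(h)$, finding a minimum star partition amounts to cutting a gap in every obstruction.

### 5.1 From an optimal partition to runs.

Fix a star partition with $k\ge2$ pieces. A *junction* is a point of $\partial P$ that lies in more than one piece. Two pieces cannot share a segment of $\partial P$, so there are finitely many junctions. Every boundary curve has one. Otherwise the curve would be the boundary of a single piece, which is impossible for a hole and means $k=1$ for the outer curve.

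The junctions cut $\partial P$ into open *arcs*. Each arc lies in a single piece, its *owner*, and the owner coincides with $P$ near every point of the arc.

**Lemma 11.** *There are at most $2k+2h-2$ arcs, and equally many junctions.*

*Proof.* Two arcs that meet at a junction $q$ have different owners. Indeed, a simple polygon that owns both coincides with $P$ near $q$, and then no other piece contains $q$. In particular, every boundary curve has at least two arcs, and it has as many junctions as arcs.

Place a node in each piece that owns an arc, a node in each hole, and a node outside the outer curve. For each arc, draw an edge through a point of the arc, joining its owner to the node on the other side. This gives a plane bipartite multigraph with at most $k+h+1$ nodes.

Consider one connected component on its own. A face of length two would require a curve with only one arc, or two consecutive arcs with the same owner. So all faces have length at least four. By Euler's formula, a component with $V$ nodes has at most $2V-4$ edges. Summing over the components proves the lemma. ∎

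**Theorem 12.** *There is a set $S$ of at most $5k+4h-4$ gaps such that every obstruction contains a gap of $S$.*

*Proof.* The reflex vertices on each arc, if there are any, form a run. Each junction that is a reflex vertex forms a run of its own. For each piece $A$ that owns an arc, fix a center $a$. We cut at most one more gap on the arcs of $A$, so that for every resulting run $I$ on these arcs with at least two vertices, $(a,I)$ is a fan that is not straight.

Condition (I) always holds, since each edge meeting $\gamma_I$ overlaps the boundary of $A$. By Observation 2, the open segment from $a$ to any other reflex vertex on an arc of $A$ is interior to $A$. In particular, these vertices lie in pairwise distinct directions from $a$. We distinguish two cases.

*Case 1: $a$ lies on an arc of $A$ and is not a reflex vertex.* If a run contains the gap through $a$, we cut this gap. This ensures (III). The angle of $A$ at $a$ is at most $\pi$, so $A$ lies in a halfplane with $a$ on its boundary. This gives (II). All legs lie in the interior of that halfplane, so no fan is straight.

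*Case 2: otherwise.* Now (III) holds without any cut. Walk once around $A$ counterclockwise, starting at a junction. Let $\psi\in[0,2\pi]$ be the total angle through which the direction from $a$ has turned so far. It is nondecreasing because $a$ is a center. If the walk passes through $a$, then $\psi$ jumps by the exterior angle of $A$ at $a$, and we let $\psi(a)$ be the middle of the jump.

The reflex vertices on the arcs of $A$ do not attain both values $0$ and $2\pi$, since their directions are distinct. If none attains $2\pi$, we separate those with $\psi\in[0,\pi)$ from those with $\psi\in[\pi,2\pi)$. Otherwise we separate $(0,\pi]$ from $(\pi,2\pi]$. This takes at most one cut. Afterwards, $\psi$ varies by less than $\pi$ along the chain of each run. So (II) holds and no fan is straight.

In both cases $F(a,I)\subseteq A$, and by Lemma 4(b) the body $B(a,I)$ is interior to $A$. So all these fans are good, and fans from different pieces do not conflict. Fans from the same piece do not conflict by Observation 5.

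By Lemma 11, we have made at most $2(2k+2h-2)+k=5k+4h-4$ runs. Let $S$ be the set of gaps contained in none of them. There is one such gap after each run. A run that contains no gap of $S$ is a subrun of one of our runs, so it is good by Corollary 10. Two disjoint such runs do not conflict, again by Corollary 10: either they are subruns of the same run, or one has a single vertex, or their regions and bodies lie in those of two fans that do not conflict. ∎

### 5.2 From runs to a partition.

**Lemma 13.** *Given a partition of the reflex vertices into $m$ good runs, no two of which conflict, we can compute a star partition of $P$ with at most $m$ pieces in $O(n\log n)$ time.*

*Proof.* Every leg lies in the body of its run. So it avoids $\partial P$, all other legs and all apexes, and by Observation 2 it lies in the interior of $P$. Hence $\partial P$, the legs and the apexes form a plane straight-line graph $G$ of size $O(n)$.

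From each apex, draw vertical segments upward and downward until they first meet $G$. Omit those that would leave $P$ or run along an edge of $G$. We claim that every face of the resulting subdivision of $P$ is convex and has an apex on its boundary.

At an apex, no angle of a face contains a vertical direction in its interior, so all angles are at most $\pi$. A reflex vertex of $P$ that is not an apex has a leg, so its angles are at most $\pi$ by Observation 2. Every other vertex of the subdivision is a convex vertex of $P$, or lies in the relative interior of a leg or an edge of $P$. Thus all faces are convex.

Nothing ends in the relative interior of a vertical segment. So a face that borders a vertical segment borders all of it, including an apex. Only vertical segments can end in the relative interior of a leg. So a face that borders a leg but no vertical segment borders the whole leg, including its apex. A face that borders neither would be all of $P$, which is not convex. This proves the claim.

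Divide each face by the Voronoi diagram of the apexes on its boundary, treating coinciding apexes as one point. For an apex $c$, let $Q_c$ be the union of its cells over all faces. These sets have disjoint interiors and cover $P$.

Each cell of $c$ is a convex polygon that contains $c$, so $c$ sees all of $Q_c$ within $Q_c$. Each cell also contains a neighborhood of $c$ in its face. So the angles of the cells at $c$ tile the full angle of $P$ at $c$. The boundary of $Q_c$ therefore goes around $c$ monotonically and at most once, and passes through $c$ only if $c\in\partial P$. Hence $Q_c$ is a star-shaped simple polygon.

The vertical segments are found by a plane sweep, and the faces have total size $O(n)$. So all steps take $O(n\log n)$ time by standard algorithms [7]. ∎

## 6 A sweep for obstructions

We find obstructions with the intersection test of Shamos and Hoey [21], deleting objects as soon as they are found to intersect. Har-Peled and Yang [15] use the same device to compute greedy matchings of disks.

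**Lemma 14.** *Given a partition of the reflex vertices into runs, we can in $O(n\log n)$ time report pairwise disjoint obstructions among these runs, such that the unreported runs are good and no two of them conflict. No reported run has a single vertex.*

*Proof.* Runs with one vertex can be ignored, since they conflict with no good run. For every other run $I$, we compute $c_I$ and test conditions (II) and (III). Linear programming in two variables takes linear time [19], so this takes time linear in the size of $\gamma_I$, and $O(n)$ time in total. If $c_I$ is undefined or $(c_I,I)$ is not a fan, we report $I$ and delete it.

Call a point in the body of a remaining run a *violation* if it lies on $\partial P$ or in the region of another remaining run. By Lemma 4(b), all regions are bounded by edges of $P$ and outer legs. We sweep a vertical line over these $O(n)$ segments, breaking ties lexicographically. We store with each segment the regions that it bounds. The events are the endpoints of segments and the intersections of segments that are neighbors on the sweep line.

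We maintain that no violation lies behind the sweep line. There the segments do not cross and the regions have disjoint interiors. So the first point in the closure of the set of violations is an event. We recognize it by examining the segments through the event point in angular order, together with the segment directly below.

If a violation lies on $\partial P$, we report the run whose body contains it. Otherwise we report the two runs involved. We delete the reported runs with their outer legs, and repeat until no violation is left at this event. Deleting runs creates no violations, so none remains when the sweep ends.

Every event is an endpoint or deletes a run. At most one segment that passes through an event point survives it, and each segment is inserted and removed once. The sweep therefore takes $O(n\log n)$ time. ∎

## 7 An $O(\varepsilon^{-4}n\log^3 n)$-time algorithm.

Let $0<\varepsilon\le1$, and set
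$$\lambda=\varepsilon/4,\qquad R=\lceil\lambda^{-3}\ln(2r)\rceil,\qquad \tau_t=r(1+\lambda^2)^t.$$
We permanently cut one gap on each boundary curve that has a reflex vertex. This gives at most $h+1$ *initial runs*. Every other gap gets weight $1$, and the weight of a run is the total weight of the gaps it contains.

The algorithm performs *rounds* $t=0,\dots,R-1$. Weights carry over from one round to the next, but cuts do not. Round $t$ has two steps.

1. Scan each initial run. Cut a gap whenever including it would raise the weight of the current run above $\tau_t$.
2. Repeat the following *phase* until nothing is reported. Apply Lemma 14. For each reported run, multiply the weights of its gaps by $1+\lambda$. Then cut it at a *median* gap, which is a gap with at most half of the run's weight on either side.

Each round ends with good runs that do not conflict. We take the round that ends with the fewest runs and apply Lemma 13.

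**Lemma 15.** *Throughout round $t$, every run has weight at most $\tau_t$. The round has $O(\lambda^{-1}\log n)$ phases.*

*Proof.* After step 1, all runs have weight at most $\tau_t$. When step 2 splits a run, each part has at most $(1+\lambda)/2\le5/8$ times the weight that the run had before the phase. This proves the first claim.

A run with at least two vertices has weight at least $1$. So it results from fewer than $D=\lfloor\log_{8/5}\tau_t\rfloor+1$ successive splits in step 2. Since $\ln\tau_t\le\ln r+R\lambda^2$, we have $D=O(\lambda^{-1}\log n)$.

A run that is not good is split in the current phase. By Corollary 10, subruns of good runs are good. So a run that is not good at the start of phase $j$ results from $j-1$ splits, which implies $j\le D$. From phase $D+1$ on, all runs are good.

Now suppose that $I$ and $J$ conflict at the start of phase $j>D$. Both have at least two vertices. Consider a phase $i$ with $D<i<j$. By Corollary 10, the runs containing $I$ and $J$ at the start of phase $i$ are distinct and conflict. So at least one of them is split in phase $i$. It follows that $j-D-1\le2(D-1)$. The round therefore has at most $3D$ phases. ∎

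**Lemma 16.** *Let $S$ be the set from Theorem 12. Some round ends with at most $h+2+2(1+\lambda)^3|S|$ runs.*

*Proof.* Let $N_t$ be the number of obstructions reported in round $t$, and let $N=\sum_{t<R}N_t$. Let $M_t$ be the total weight after $t$ rounds, and let $x_t=M_t/\tau_t$. Note that $x_0\le1$.

Each cut in step 1 accounts for its own set of gaps of weight more than $\tau_t$, so step 1 makes at most $x_t$ cuts. Each obstruction causes at most two more cuts. Hence round $t$ ends with at most $h+1+x_t+2N_t$ runs. We bound the average of this quantity over all rounds.

We first bound $N$. By Lemma 15, a gap has weight at most $\tau_R$ just before its weight is multiplied. So no weight ever exceeds
$$(1+\lambda)\tau_R\le 2r\,e^{R\lambda^2}\le e^{R\lambda^2(1+\lambda)},$$
where we used $\ln(2r)\le R\lambda^3$. Since $\ln(1+\lambda)\ge\lambda/(1+\lambda)$, each weight is multiplied at most $R\lambda(1+\lambda)^2$ times. By Theorem 12, each reported obstruction multiplies the weight of a gap in $S$, and the obstructions of one phase are disjoint. Therefore
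$$N/R\le\lambda(1+\lambda)^2|S|.$$

Next we bound $X=\sum_{t<R}x_t$. By Lemma 15, an obstruction in round $t$ adds at most $2\lambda\tau_t$ to the total weight. So
$$(1+\lambda^2)\,x_{t+1}\le x_t+2\lambda N_t.$$
Summing over $t<R$ and using $\sum_{t=1}^{R}x_t\ge X-1$ gives $\lambda^2X\le1+\lambda^2+2\lambda N$. Hence
$$\frac XR\le\frac{2}{\lambda^2R}+\frac{2N}{\lambda R}\le1+2(1+\lambda)^2|S|,$$
because $2/(\lambda^2R)\le2\lambda/\ln2<1$.

The average number of runs at the end of a round is thus at most
$$h+1+\frac XR+\frac{2N}R\le h+2+2(1+\lambda)^3|S|.\qquad∎$$

**Theorem 17.** *Let $P$ be a polygon with $n$ vertices and $h$ holes whose minimum star partition has $k$ pieces, and let $0<\varepsilon\le1$. A star partition of $P$ with at most $(1+\varepsilon)(10k+9h)$ pieces can be computed deterministically in $O(\varepsilon^{-4}n\log^3 n)$ time and $O(n)$ space. In particular, a $(10+\varepsilon)$-approximate minimum star partition of a simple polygon can be computed within the same bounds.*

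*Proof.* If $P$ is a star-shaped simple polygon, we return $P$. Otherwise we run the algorithm above. By Theorem 12 and Lemmas 13 and 16, it returns a star partition with at most
$$h+2+2(1+\lambda)^3(5k+4h-4)\le(1+\lambda)^3(10k+9h)$$
pieces. Moreover, $(1+\varepsilon/4)^3\le1+\varepsilon$ for $0<\varepsilon\le1$.

There are $O(\varepsilon^{-3}\log n)$ rounds. Each has $O(\varepsilon^{-1}\log n)$ phases by Lemma 15, and each phase takes $O(n\log n)$ time by Lemma 14. Between phases we store only the weights, the current runs and the best set of runs so far. For the last claim, set $h=0$ and replace $\varepsilon$ by $\varepsilon/10$. ∎
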